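\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Hearing the Platycosms by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textsc{Note.} This paper proves Rossetti's theorem on isospectral flat 3-manifolds without a computer. The published proof quotes Schiemann's machine-assisted theorem on tori, and then spends most of its effort on two non-orientable families. Here Schiemann's theorem is proved in three short steps, and the two families are handled by asking which eigenvalues have odd multiplicity.}

\section{Introduction}

Milnor \cite{Mi} found two 16-dimensional flat tori that have the same Laplace spectrum but are not isometric. Such pairs exist already in dimension~4 \cite{Sch4,CS4}, and Schiemann \cite{Sch3} showed that they do not exist in dimension~3. His proof is a computer search through polyhedral cones of pairs of quadratic forms; the survey \cite{NRR} gives an account of it.

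The torus is one of ten types of closed flat 3-manifold, or \emph{platycosm}. Doyle and Rossetti \cite{DR} found an isospectral pair among the other types, and Rossetti and Conway \cite{RC} published the following result, due to Rossetti.

\begin{theorem}
Up to scale, exactly one pair of compact platycosms is isospectral without being isometric.
\end{theorem}

Isangulov \cite{Is} treated the problem independently, although \cite{RC} points out a gap in his discussion of the amphicosms. Both papers quote Schiemann's theorem, which is the special case in which the two manifolds are tori.

The proof below includes that case. Apart from Poisson summation and basic facts about lattices, it quotes only the classification of platycosms. It rests on two ideas.

The first is that the spectrum of a torus reveals the areas of the lattice planes as well as the lengths of the lattice vectors. Heron's formula links the two lists, and comparing them replaces the computer search (Section~\ref{lattices}). I know of no earlier proof of Schiemann's theorem by hand.

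The second is that the eigenvalues of odd multiplicity reveal the spacing between the layers of an amphicosm (Lemma~\ref{parity}). This replaces the comparisons of conorm diagrams in the balanced and unbalanced cases of \cite{RC}.

The other ingredients are known, and we reprove them. Lemma~\ref{selling} comes from Selling's reduction \cite{Se}, as presented by Conway and Sloane \cite{CS6}, whose vonorms are our weights. The trace formula is from \cite{Su,MR}. Its splitting by dimension, Lemma~\ref{coset}, the halving of a rhombic coset in Section~\ref{amphi}, and the arguments for the chiral platycosms and amphidicosms all follow \cite{RC}, with small changes.

\section{Lengths and areas in a lattice}\label{lattices}

The \emph{norm} of a vector is $N(v)=(v,v)$, and a lattice or coset $X$ has the $\theta$-function $\theta_X=\sum_{v\in X}q^{N(v)}$. We write $\vol$ for the covolume of a lattice and $\det$ for its square. This section proves the following.

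\begin{proposition}[Schiemann]
Two 3-dimensional lattices with the same $\theta$-function are isometric.
\end{proposition}

\subsection*{Pairs and planes}
Let $L$ be a 3-dimensional lattice. A \emph{pair} is a primitive vector taken up to sign, so distinct pairs are linearly independent. A \emph{plane} is a sublattice of rank~2 that contains all the vectors of $L$ in its span. The function $\theta_L$ determines two lists, with multiplicities:
\[
\text{\emph{the norms of the pairs, and the determinants of the planes.}}
\]
For the first, repeatedly delete all multiples of a shortest remaining vector. For the second, Poisson summation recovers $\det L$ and the $\theta$-function of the dual lattice $L^*$. The planes are the sublattices $L\cap w^\perp$ for the pairs $w$ of $L^*$, and their determinants are $N(w)\det L$.

Each plane is generated by three vectors with sum zero and non-positive mutual inner products. We call these its \emph{side vectors}, and their norms $r,s,t$ its \emph{sides}. The sides form a \emph{non-obtuse} triple: they are positive, and none exceeds the sum of the other two. By Heron's formula, four times the determinant of the plane is
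\[
F(r,s,t)=2(rs+st+tr)-r^2-s^2-t^2 .
\]

\begin{lemma}\label{heron}
If $(r,s,t)$ and $(r_0,s_0,t_0)$ are distinct non-obtuse triples with $r\ge r_0$, $s\ge s_0$, $t\ge t_0$, then $F(r,s,t)>F(r_0,s_0,t_0)$.
\end{lemma}

\begin{proof}
As $F$ is quadratic, the difference is the inner product of $(r-r_0,s-s_0,t-t_0)$ with the gradient of $F$ at the midpoint. The components of this gradient, such as $2(r+s-t)$ evaluated there, are non-negative, and at most one vanishes. So the difference is positive unless, say, $r=r_0$, $s=s_0$ and the third component vanishes. But then $t=r+s=t_0$.
\end{proof}

\subsection*{Weights}
The seven non-zero classes of $L/2L$ are the \emph{points} of a Fano plane, whose \emph{lines} are the triples with sum zero. Any two lines meet, and the side vectors of a plane occupy the three points of a line. The \emph{weight} of a point is the least norm in that class, and it is attained by a pair. The weight of a set of points is the sum of their weights.

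\begin{lemma}\label{selling}
The heaviest line has exactly half the total weight. Every lighter line carries a plane, whose side vectors are shortest vectors of its three classes.
\end{lemma}

\begin{proof}
Among generators $u_0,u_1,u_2,u_3$ of $L$ with sum zero, choose those that minimize $\sum N(u_i)$. Passing to $-u_0,u_1,u_2+u_0,u_3+u_0$ lowers this sum by $2(u_0,u_1)$. Hence all the numbers $p_{ij}=-(u_i,u_j)$, $i\neq j$, are non-negative. Since
\[
N\Big(\sum m_iu_i\Big)=\sum_{i<j}p_{ij}(m_i-m_j)^2,
\]
the vectors $u_i$ and $u_i+u_j$ are shortest in their classes. The total weight is therefore $4p$, where $p=\sum_{i<j}p_{ij}$. For $\{i,j,k,l\}=\{0,1,2,3\}$, the vectors $u_i,u_j,u_k+u_l$ are side vectors of a plane, and their line weighs $2p-2p_{kl}$. This accounts for six lines. The seventh, $\{u_0+u_1,u_0+u_2,u_0+u_3\}$, weighs $2p$.
\end{proof}

\subsection*{A reduced basis}
Let $a\le b\le c$ be the successive minima of the norm, attained by independent vectors $v_1,v_2,v_3$. Any such vectors form a basis. Indeed, a lattice vector outside the group they generate could be reduced, by rounding against $v_3,v_2,v_1$ in turn, to one whose last non-zero coordinate is the $i$th and whose norm is at most $\frac14(N(v_1)+\dots+N(v_i))<N(v_i)$.

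Choose signs so that $(v_1,v_2)\le0$ and $(v_1,v_3)\le0$, and put
\[
x=N(v_1+v_2),\qquad y=N(v_1+v_3).
\]
Then $b\le x\le a+b$ and $c\le y\le a+c$. The plane $P=\langle v_1,v_2\rangle$ has sides $a,b,x$, and $\langle v_1,v_3\rangle$ has sides $a,c,y$. Among all such bases, \emph{we choose one that minimizes $x$, and subject to that minimizes $y$}. In particular,
\begin{equation}\label{min}
\text{no plane has sides $a,b,t$ with $t<x$.}
\end{equation}

A vector not in $P$ is \emph{outside}, and has norm at least $c$. The two smallest sides of any plane are at least $a$ and $b$ respectively, and a plane other than $P$ has at least two outside side vectors. We write $\ell$ for the line of $P$.

\begin{lemma}\label{par}
Distinct pairs $u,v$ in the same class satisfy $N(u)+N(v)\ge2(a+b)$. Unless both lie in $P$, they satisfy $N(u)+N(v)\ge2(a+c)$.
\end{lemma}

\begin{proof}
The lattice vectors $\frac12(u\pm v)$ are independent, they span the same subspace as $u$ and $v$, and their norms add up to $\frac12(N(u)+N(v))$.
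\end{proof}

We use the following consequences freely.
\begin{itemize}
\item The points of $v_1,\ v_2,\ v_1+v_2,\ v_3,\ v_1+v_3$ have weights $a,b,x,c,y$.
\item Each pair in $P$ other than $v_1,v_2,v_1+v_2$ has norm at least $2(a+b)-x$.
\item A pair of norm less than $a+b$ is the only pair of norm at most $a+b$ in its class.
\item An outside pair of norm less than $a+c$ is the only pair of norm at most $a+c$ in its class. In particular, its point is off $\ell$.
\end{itemize}

Now suppose that $\theta_L=\theta_{L'}$, and use primes for the data of $L'$. The two least norms of pairs give $a=a'$ and $b=b'$. We shall match $x$, then $y$, and then the lattices.

\subsection*{First step: $x=x'$}
Suppose $x<x'$, and call a pair \emph{short} if its norm is less than $x'$. The two lattices have the same short norms. Short pairs occupy distinct points, and in $L'$ they avoid the point of $v_1'+v_2'$. So there are at most six of them.

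Some plane $\Pi'$ of $L'$ has the same determinant as $P$. If one of its sides were at least $x$, Lemma~\ref{heron} would force its sides to be $a,b,x$, contrary to \eqref{min} for $L'$. So all its sides are less than $x$. Thus $\Pi'\neq P'$, and $L'$ has two outside pairs of norm less than $x$. The third least norm of a pair is therefore $c=c'$, and if $d$ is the fourth, the short norms include
\[
a\le b\le c\le d<x .
\]

\emph{Suppose there are six short pairs.} Together with $v_1'\pm v_2'$, of norms $x'$ and $2(a+b)-x'$, they make eight pairs of $L'$. Take eight pairs of $L$ with the same norms. Two of them share a class, and their norms add up to at most $2(a+b)$. They are not both in $P$, because all eight norms are less than $2(a+b)-x$. Lemma~\ref{par} then gives $b=c$. But the six short pairs of $L'$ fill every point except that of $v_1'+v_2'$, so $y'<x'$. The plane $\langle v_1',v_3'\rangle$ now contradicts \eqref{min}.

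\emph{So there are five short pairs}, of norms $a,b,c,d,x$. In either lattice their points form two lines, which meet in a point that we call the \emph{centre}. The third line through the centre contains the two unoccupied points, whose weights are at least $x'$. Each of the first two lines weighs at most $c+d+x<a+b+c+d$, so it is lighter than its complement and carries a plane. Call these two planes \emph{small}. Every other plane has a side that is at least $x'$.

The small planes of $L$ are $P$ and a plane with sides $m,c,d$, where $m\in\{a,b,x\}$ is the weight of the centre. In $L'$, the plane $\Pi'$ is small, and its sides are $c$, $d$ and one of $a,b$. The centre of $L'$ is neither $v_1'$ nor $v_2'$, since the point of $v_1'+v_2'$ is unoccupied. Its weight is therefore $c$ or $d$.

\smallskip
\emph{The centre of $L'$ cannot have weight $d>c$.} Suppose it does, and let $z_1\le z_2$ be the weights of the unoccupied points of $L'$. The line through them weighs $d+z_1+z_2$, whereas every other line weighs at most $d+x+z_2$, which is less. By Lemma~\ref{selling},
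\[
d+z_1+z_2=a+b+c+x ,
\]
so $z_2<a+b$. Hence $L$ also has seven pairs with norms $a,b,c,d,x,z_1,z_2$, all less than $a+b$, and these are its weights. Its heaviest line must again weigh $d+z_1+z_2$, so it passes through the two unoccupied points. This gives $m=d$, which is impossible because $b<d<x$.

\smallskip
\emph{The centre of $L'$ therefore has weight $c$.} Its small planes then have sides $(a,c,\cdot)$ and $(b,c,\cdot)$, the missing entries being $d$ and $x$ in some order. So \eqref{min} gives $b<c$.

Count the planes with $F<F(a,c,x')$. By Lemma~\ref{heron}, only the two small planes can qualify in $L$, while $\Pi'$ and $P'$ both qualify in $L'$. This has two consequences.

First, the other small plane of $L'$ does not qualify. So its sides are $b,c,x$ rather than $a,c,x$, and those of $\Pi'$ are $a,c,d$.

Second, $F(m,c,d)=F(a,b,x')$. This exceeds $F(a,b,x)=F(a,c,d)$, so $m>a$, and hence $m\ge b$. Altogether,
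\begin{equation}\label{cycle}
\begin{gathered}
F(a,b,x)=F(a,c,d),\qquad F(b,c,d)\le F(a,b,x'),\\
F(a,c,x')\le F(b,c,x).
\end{gathered}
\end{equation}
When we add these relations, all squares cancel and we are left with
\begin{equation}\label{sum}
(x'-d)(c-b)\le(x-d)(c-a).
\end{equation}
On the other hand, subtracting $F(a,b,d)$ from the first two relations gives
\begin{align*}
(x-d)(2a+2b-d-x)&=(c-b)(2a+2d-b-c),\\
(x'-d)(2a+2b-d-x')&\ge(c-a)(2b+2d-a-c).
\end{align*}
Every factor here is positive, so
\[
\frac{x'-d}{c-a}\ \ge\ \frac{2b+2d-a-c}{2a+2b-d-x'}\ >\ \frac{2a+2d-b-c}{2a+2b-d-x}\ =\ \frac{x-d}{c-b}.
\]
This contradicts \eqref{sum}. By symmetry, $x=x'$.

\subsection*{Second step: $y=y'$}
Now $P$ and $P'$ are isometric, and we can delete their contributions from both lists. The outside pairs of $L$ and $L'$ thus have the same norms, so $c=c'$, and the remaining planes have the same determinants.

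Suppose $y<y'$. The outside pairs of norm less than $y'$ occupy distinct points off $\ell$ or $\ell'$. In $L'$ they avoid the point of $v_1'+v_3'$, so there are at most three of them.

Let $\Pi'\ne P'$ be any plane of $L'$ with $F\le F(a,c,y)$; at least one gives equality. Take two outside side vectors of $\Pi'$. We claim that both have norm less than $y$. If not, Lemma~\ref{heron} shows that their norms are $c$ and $y$, and that the third side is $a$. The first two then occupy points off $\ell'$, so the third occupies a point of $\ell'$ and lies in $P'$. Using the side vectors of norms $a$ and $c$ as $v_1'$ and $v_3'$ would lower $y'$ without changing $x'$. This proves the claim.

It follows that the outside norms less than $y'$ are exactly
\[
c\le d<y,
\]
for some $d$, and that $\Pi'$ is unique, being spanned by the pairs of norms $c$ and $d$. Hence $L$ too has only one plane other than $P$ with $F\le F(a,c,y)$, namely $\langle v_1,v_3\rangle$.

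In each lattice, consider the line through the two outside pairs of norms $c$ and $d$. Let it meet $\ell$ in a point of weight $m$, or $\ell'$ in a point of weight $m'$. That point is not the point of $v_1$ or $v_1'$, since $y,y'>d$. Thus $m,m'\in\{b,x\}$. The line is lighter than the line joining the same point to the other two points off $\ell$ or $\ell'$, so it carries a plane. In $L'$ this plane is $\Pi'$, while in $L$ it is neither $P$ nor $\langle v_1,v_3\rangle$. Therefore
\[
F(m,c,d)>F(a,c,y)=F(m',c,d),
\]
and so $m=x>b=m'$.

Now $L$ has a line of weight at least $x+y+y'$ whose complement weighs $a+b+c+d$. By Lemma~\ref{selling}, $x+y+y'\le a+b+c+d$. The weights of $L'$ are exactly these seven numbers, so its heaviest line weighs at least $x+y+y'$.

But no line of $L'$ is that heavy. The line $\ell'$ weighs $a+b+x$, and the line through the weights $y,y'$ weighs $b+y+y'$. Each of the others has one point on $\ell'$ and weighs at most $x+d+y'$. By symmetry, $y=y'$.

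\subsection*{Third step: the isometry}
Write $v_2=e+\mu v_1$ and $v_3=f+\nu v_1$, with $e,f\perp v_1$ and $|\mu|,|\nu|\le\frac12$. The numbers $a,b,c,x,y$ determine $\mu,\nu,N(e),N(f)$, and then $\det L$ determines $|(e,f)|$. After changing the signs of $v_3$ and $v_3'$ as necessary, we may identify $v_1,e,f$ in the two lattices and assume $(e,f)\le0$. Either the lattices now coincide, or
\[
L=\langle v_1,\ e+\mu v_1,\ f+\nu v_1\rangle,\qquad L'=\langle v_1,\ e+\mu v_1,\ f-\nu v_1\rangle .
\]
These are equal if $2\nu\in\Z$. They are exchanged by $v_1\mapsto-v_1$ if $2\mu\in\Z$, and by $f\mapsto-f$ if $(e,f)=0$. In the remaining case $\phi=-2(e,f)$ is positive, and by symmetry we may assume $\|\mu-\nu\|<\|\mu+\nu\|$, where $\|\cdot\|$ is the distance to the nearest integer.

Sort the vectors by their projections $ie+jf$ onto $v_1^\perp$. Those with $ij=0$ have the same norms in both lattices, and we discard them. In $L'$ there remains a vector of norm
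\[
\tau=N(e+f)+a\|\mu-\nu\|^2\le N(e+f)+\tfrac14a .
\]
We show that every remaining vector of $L$ has larger norm.

Those over $\pm(e+f)$ have norm at least $N(e+f)+a\|\mu+\nu\|^2>\tau$. Those over $\pm(e-f)$ have norm at least $N(e-f)+a\|\mu-\nu\|^2>\tau$.

For the others, let $k=\min(N(e),N(f))$, so that $k\ge\frac34a$. Some vector over $e+f$ has norm at most $N(e)+N(f)-\phi+\frac14a$. Being outside, it has norm at least $c\ge\max(N(e),N(f))$. Hence $\phi\le k+\frac14a\le\frac43k$. So for $|ij|\ge2$,
\begin{align*}
N(ie+jf)-N(e+f)&\ge k(i^2+j^2-2)-\phi(|ij|-1)\\
&\ge(2k-\phi)(|ij|-1)\ \ge\ \tfrac12a .
\end{align*}
This contradicts $\theta_L=\theta_{L'}$, and the Proposition is proved. \qed

\section{The platycosms and their groups}

A platycosm is a quotient $M=\R^3/\G$, where $\G$ is a space group acting freely. Its translations form a lattice $T$, and its linear parts form the finite \emph{point group} $G\cong\G/T$. We quote the classification \cite{HW}, \cite[\S3.5]{Wo} in the following form, using the names from \cite{CR}. The first three items are the orientable, or \emph{chiral}, platycosms.

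\begin{itemize}
\item The \emph{torus} $c1=\R^3/T$.

\item The \emph{helicosms} $cn$, for $n=2,3,4,6$. Here $\G$ is generated by a 2-dimensional lattice $\Lambda$ and a screw motion, which rotates $\Lambda$ onto itself through $2\pi/n$ and advances a distance $\delta$ perpendicular to it. So $T$ is the orthogonal sum of $\Lambda$ and $n\delta\Z$. The manifold is determined by $n$, $\delta$ and the isometry class of $\Lambda$. The case $n=4$ is the \emph{tetracosm}.

\item The \emph{didicosm} $c22$. Here $T=2\alpha\Z\times2\beta\Z\times2\gamma\Z$, and $G$ has order~4. Its non-identity elements come from half-turn screw motions that advance by $\alpha,\beta,\gamma$ in the three coordinate directions. The manifold is determined by these three numbers, in any order.

\item The two \emph{amphicosms} $\pm a1$, for which $G$ is generated by one reflection. We work out their structure in Section~\ref{amphi}.

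\item The two \emph{amphidicosms} $\pm a2$. Here $G$ has order~4, and $\G$ is generated by $T=2\alpha\Z\times2\beta\Z\times2\gamma\Z$ and the maps taking $(X,Y,Z)$ to
\[
(-X,\ Y+\beta,\ -Z)\qquad\text{and}\qquad(X+\alpha,\ Y,\ -Z+\varepsilon\gamma),
\]
where $\varepsilon=0$ for $+a2$ and $\varepsilon=1$ for $-a2$.
\end{itemize}

\section{What the spectrum determines}\label{hear}

Represent each $g\in G$ by a motion $u\mapsto gu+b_g$ of $\G$, and let $V_g$ be the fixed space of $g$. Its dimension $n_g$ is positive, since $\G$ acts freely. Projecting $T$ and $b_g+T$ orthogonally onto $V_g$ gives a lattice $T_g$ and a coset $C_g$ of it. The Appendix shows that the multiplicity of $\lambda$ in the spectrum is
\begin{equation}\label{mult}
\frac1{|G|}\sum_{g\in G}\ \sum_{\substack{w\in T^*\cap V_g\\4\pi^2N(w)=\lambda}}e^{2\pi i(w,b_g)},
\end{equation}
and that, with $q=e^{-1/4t}$,
\begin{equation}\label{trace}
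\sum_\lambda e^{-\lambda t}=\frac1{|G|}\sum_{g\in G}\frac{\vol(T_g)}{(4\pi t)^{n_g/2}}\,\theta_{C_g}.
\end{equation}

The functions $t^{-k/2}e^{-s/4t}$ have different orders of magnitude as $t\to0$, so the terms on the right can be recovered one at a time. In particular we can separate the parts with $n_g=1,2,3$. The last part is $1/|G|$ times the heat trace of the torus $\R^3/T$, and so tends to $1/|G|$ as $t\to\infty$. Knowing the spectrum is therefore equivalent to knowing $|G|$ and the three sums
\[
S_k=\sum_{n_g=k}\vol(T_g)\,\theta_{C_g}\qquad(k=1,2,3).
\]

From $S_3=\vol(T)\,\theta_T$ we obtain $\vol(T)$ and $\theta_T$. Also $S_2\neq0$ exactly when $G$ contains a reflection, that is, when $M$ is non-orientable. So isospectral platycosms are both chiral with the same $|G|$, or both amphicosms, or both amphidicosms.

For $s>0$ we shall write
\[
E_s=\sum_{j\text{ even}}q^{j^2s^2},\qquad O_s=\sum_{j\text{ odd}}q^{j^2s^2}.
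\]

\section{The chiral platycosms}

\subsection*{Two of the same type}
The Proposition settles the tori, and is not needed again.

A helicosm $cn$ has $S_1=n\delta\sum_{n\nmid j}q^{j^2\delta^2}$, which determines $\delta$. Dividing $\theta_T$ by the $\theta$-function of $n\delta\Z$ then gives $\theta_\Lambda$. The two least norms of pairs in $\Lambda$, together with $\vol(\Lambda)=\vol(T)/n\delta$, determine the Gram matrix of a reduced basis up to the sign of its off-diagonal entry. So they determine $\Lambda$.

A didicosm has $S_1=2\alpha O_\alpha+2\beta O_\beta+2\gamma O_\gamma$. Removing the summands in order of their lowest terms, we read off $\alpha,\beta,\gamma$.

\subsection*{Two of different types}
Only the tetracosm and the didicosm have point groups of the same order. For the tetracosm,
\[
S_1=4\delta(O_\delta+O_{2\delta}),\qquad\theta_T=\theta_\Lambda E_{2\delta}.
\]
This $S_1$ is that of the didicosm with parameters $\delta,\delta,2\delta$, and hence of no other didicosm. That didicosm has $\theta_T=E_\delta^2E_{2\delta}$. The two $\theta$-functions agree exactly when the square lattice $\Lambda$ has edge $2\delta$.

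\section{Tetra and Didi}

Taking $\delta=1$, we have found the pair of \cite{DR}. \emph{Tetra} is the tetracosm with $\Lambda=2\Z\times2\Z$ and $\delta=1$, and \emph{Didi} is the didicosm with parameters $1,1,2$. Both have
\[
|G|=4,\qquad S_1=4O_1+4O_2,\qquad S_2=0,\qquad S_3=16E_1^2E_2,
\]
so they are isospectral. They are not isometric, because one has a cyclic holonomy group and the other does not. It remains to show that there is no non-orientable pair.

\section{The amphicosms}\label{amphi}

Let $G=\{1,R\}$, and regard the mirror of $R$ as horizontal. Put $H=T_R$ and $C=C_R$, so that $S_2=\vol(H)\,\theta_C$. Let $K$ be the lattice of horizontal vectors in $T$, and let $h\Z$ be the set of heights of vectors of $T$, with $h>0$. Then $\vol(T)=h\vol(K)$.

The square of an orientation-reversing element of $\G$ is the translation by twice its glide vector. So $2C\subset K$, while $0\notin C$ because $\G$ acts freely. Thus $D=H\cup C$ is a lattice containing $H$ with index~2.

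Choose a vector $(s,h)\in T$ of height $h$. Adding and subtracting its mirror image shows that $(2s,0)$ and $(0,2h)$ lie in $T$. There are two possibilities.
\begin{itemize}
\item \emph{First kind:} $s\in K$. Then $T=K\times h\Z$ and $H=K$.
\item \emph{Second kind:} $s\notin K$. The layers of $T$ are alternately $K$ and $K+s$, and $H=K\cup(K+s)$. Since $K$ contains $2D$ and has index~4 in $D$, we have $K=2D$.
\end{itemize}
After a vertical shift of the origin, $\G$ is generated by $T$ and $u\mapsto Ru+b$, for any chosen $b\in C$. So $M$ is determined by its kind, by $h$, and by $(H,C)$ up to isometry.

\begin{lemma}\label{parity}
The least positive eigenvalue of odd multiplicity is $4\pi^2/h^2$.
\end{lemma}

\begin{proof}
Consider what the vectors $w\in T^*$ of a given positive norm contribute to the double sum in \eqref{mult}, which is twice the multiplicity. For horizontal $w$ we have $e^{2\pi i(w,b_R)}=\pm1$, because $2C\subset T$. So $w$ and $-w$ together contribute $0$ or $4$. Vectors that are neither horizontal nor vertical come in fours, $\pm w,\pm Rw$, which contribute $4$. Two vertical vectors $\pm w$ contribute $2$.

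The multiplicity is therefore odd exactly when $T^*$ has a vertical vector of the given norm. The vertical vectors of $T^*$ are the multiples of one of length $1/h$.
\end{proof}

\begin{lemma}\label{coset}
Let $H$ be a 2-dimensional lattice, and $C=-C$ a coset of $H$ in its plane with $0\notin C$. Let $v$ be a shortest vector of $C$, and $w$ a shortest one independent of $v$. Then
\[
H=\langle v+w,\ v-w\rangle,\qquad C=\{iv+jw: i+j\text{ odd}\}.
\]
Moreover, $\theta_C$ and $\vol(H)$ determine $(H,C)$ up to isometry.
\end{lemma}

\begin{proof}
The translates of the parallelogram with vertices $\pm v,\pm w$ by the sublattice $H_0=\langle v+w,v-w\rangle$ of $H$ tile the plane. A point of this parallelogram that is not a vertex is shorter than $w$. If it belonged to $C$, it would therefore lie on the diagonal through $v$ and be shorter than $v$, which is impossible. So $C=v+H_0$ and $H=H_0$.

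The lowest term of $\theta_C$ gives $N(v)$. Once the odd multiples of $v$ are deleted, the lowest term gives $N(w)$. Then $\vol(H)^2=4\big(N(v)N(w)-(v,w)^2\big)$ gives $(v,w)$ up to sign, and we may replace $w$ by $-w$.
\end{proof}

Let $M$ and $M'$ be isospectral amphicosms. Lemma~\ref{parity} gives $h=h'$, and so $\vol(K)=\vol(K')$.

If they are of the same kind, then $\vol(H)=\vol(H')$, and $S_2$ gives $\theta_C=\theta_{C'}$. By Lemma~\ref{coset}, they are isometric.

Otherwise, say $M$ is of the second kind and $M'$ of the first. Then $\vol(H')=\vol(K)=2\vol(H)$, so $\theta_C=2\theta_{C'}$. Hence $C$ has at least four shortest vectors, and $N(v)=N(w)$ in Lemma~\ref{coset}. Now $K=2D=\langle2v,2w\rangle$, and $C$ is the union of $v+K$ and $w+K$. The reflection that exchanges $v$ and $w$ exchanges these two cosets, so $\theta_{v+K}=\theta_{C'}$. Applying Lemma~\ref{coset} to $(K,v+K)$ and $(H',C')$, we find that $K$ is isometric to $H'=K'$. The equation $\theta_T=\theta_{T'}$ becomes
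\[
\theta_KE_h+\theta_{K+s}O_h=\theta_K(E_h+O_h).
\]
So $\theta_{K+s}=\theta_K$. This is false, since $K$ contains $0$ and $K+s$ does not.

\section{The amphidicosms}

The generators given above, and their product, yield
\[
\theta_T=E_\alpha E_\beta E_\gamma,\qquad S_1=2\beta O_\beta,\qquad S_2=4\beta\,(\alpha O_\alpha E_\beta+\gamma O_\beta W_\gamma),
\]
where $W$ stands for $E$ in the case $+a2$ and for $O$ in the case $-a2$. From $S_1$ we obtain $\beta$. The series $E_\alpha E_\gamma$ and the volume then give $\alpha$ and $\gamma$ up to order. If two isospectral amphidicosms have these in the same order, then $S_2$ gives $W=W'$, and the manifolds are isometric.

Otherwise we may assume that $\alpha<\gamma$ and
\[
\alpha O_\alpha E_\beta+\gamma O_\beta W_\gamma=\gamma O_\gamma E_\beta+\alpha O_\beta W'_\alpha .
\]
The left side contains $q^{\alpha^2}$. This can appear on the right only if $W'=E$ and $\beta\le\alpha$, and then the lowest term on the right is $2\alpha q^{\beta^2}$. If $W=E$, the coefficient of $q^{\beta^2}$ on the left would be at least $2\gamma>2\alpha$. So $W=O$, and $q^{\beta^2}$ must come from the first product on the left, which forces $\alpha=\beta$.

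Cancelling $\alpha O_\alpha E_\alpha$ leaves $\gamma O_\alpha O_\gamma=\gamma O_\gamma E_\alpha$, which is false since $O_\alpha\ne E_\alpha$. The Theorem is proved. \qed

\section*{Appendix: The trace formula}

The functions $f_w(u)=e^{2\pi i(w,u)}$, for $w\in T^*$, form an eigenbasis on the torus $\R^3/T$, with eigenvalues $4\pi^2N(w)$. The eigenfunctions on $M$ are the $G$-invariant eigenfunctions on the torus. The multiplicity of $\lambda$ on $M$ is therefore the average over $G$ of the traces on the $\lambda$-eigenspace of the torus. Since
\[
f_w(gu+b_g)=e^{2\pi i(w,b_g)}f_{g^{-1}w}(u),
\]
only the vectors $w\in V_g$ contribute to the trace of $g$. This proves \eqref{mult}.

The lattice $T^*\cap V_g$ is the dual of $T_g$ within $V_g$. Poisson summation for a Gaussian on $V_g$ gives
\[
\sum_{w\in T^*\cap V_g}e^{2\pi i(w,b_g)}e^{-4\pi^2N(w)t}=\frac{\vol(T_g)}{(4\pi t)^{n_g/2}}\sum_{u\in C_g}e^{-N(u)/4t},
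\]
and averaging over $G$ proves \eqref{trace}. The case $g=1$ is the relation between a lattice and its dual that was used in Section~\ref{lattices}.

\begin{thebibliography}{NRR}

\bibitem[CR]{CR} J. H. Conway and J. P. Rossetti, \emph{Describing the platycosms}, arXiv:math/0311476.

\bibitem[CS1]{CS4} J. H. Conway and N. J. A. Sloane, \emph{Four-dimensional lattices with the same theta series}, Internat. Math. Res. Notices (1992), 93--96.

\bibitem[CS2]{CS6} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London A \textbf{436} (1992), 55--68.

\bibitem[DR]{DR} P. G. Doyle and J. P. Rossetti, \emph{Tetra and Didi, the cosmic spectral twins}, Geom. Topol. \textbf{8} (2004), 1227--1242.

\bibitem[HW]{HW} W. Hantzsche and H. Wendt, \emph{Dreidimensionale euklidische Raumformen}, Math. Ann. \textbf{110} (1935), 593--611.

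\bibitem[Is]{Is} R. R. Isangulov, \emph{Isospectral flat 3-manifolds}, arXiv:math/0401365.

\bibitem[MR]{MR} R. J. Miatello and J. P. Rossetti, \emph{Length spectra and $p$-spectra of compact flat manifolds}, J. Geom. Anal. \textbf{13} (2003), 631--657.

\bibitem[Mi]{Mi} J. Milnor, \emph{Eigenvalues of the Laplace operator on certain manifolds}, Proc. Nat. Acad. Sci. USA \textbf{51} (1964), 542.

\bibitem[NRR]{NRR} E. Nilsson, J. Rowlett and F. Rydell, \emph{The isospectral problem for flat tori from three perspectives}, Bull. Amer. Math. Soc. \textbf{60} (2023), 39--83.

\bibitem[RC]{RC} J. P. Rossetti and J. H. Conway, \emph{Hearing the platycosms}, Math. Res. Lett. \textbf{13} (2006), 475--494; arXiv:math/0311470.

\bibitem[Sc1]{Sch4} A. Schiemann, \emph{Ein Beispiel positiv definiter quadratischer Formen der Dimension 4 mit gleichen Darstellungszahlen}, Arch. Math. \textbf{54} (1990), 372--375.

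\bibitem[Sc2]{Sch3} A. Schiemann, \emph{Ternary positive definite quadratic forms are determined by their theta series}, Math. Ann. \textbf{308} (1997), 507--517.

\bibitem[Se]{Se} E. Selling, \emph{Ueber die bin\"aren und tern\"aren quadratischen Formen}, J. Reine Angew. Math. \textbf{77} (1874), 143--229.

\bibitem[Su]{Su} T. Sunada, \emph{Spectrum of a compact flat manifold}, Comment. Math. Helv. \textbf{53} (1978), 613--621.

\bibitem[Wo]{Wo} J. A. Wolf, \emph{Spaces of Constant Curvature}, McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
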